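\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erfc}{erfc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The sharp Zhong--Yang constant for Kato bounds\\ on the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed manifold of diameter at most $D$ satisfies $\lambda_1\geq(1-\kappa)^2\pi^2/D^2$ if the Kato constant of its negative Ricci curvature at time $D^2$ is at most $\kappa\leq 1/6$. For longer times the same holds for every $\kappa<1$. Neither the hypothesis nor the conclusion involves the dimension, and $(1-\kappa)^2$ is the best such factor for each $\kappa$. In every fixed dimension $n\geq3$ it is optimal to first order in $\kappa$. We also give an explicit lower bound for all Kato constants below $(n-1)/(n-2)$ and show that no lower bound exists above this value.
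\end{abstract}

\section{Introduction}
Let $M=(M^n,g)$, $n\geq2$, be a closed connected Riemannian manifold, and let $\lambda_1(M)$ be the smallest $\lambda>0$ for which
\[
\Delta u=-\lambda u
\]
has a non-trivial solution. How small $\lambda_1$ can be for given curvature and diameter is one of the oldest questions of spectral geometry. For $\Ric\geq0$ and $\diam(M)\leq D$ it was settled by Zhong and Yang \cite{ZY84}, after work of Li and Yau \cite{LY80}: the optimal bound is $\lambda_1\geq\pi^2/D^2$. Proofs by coupling and by a two-point maximum principle are given in \cite{CW97,AC13}.

Write $\rho(x)$ for the lowest eigenvalue of $\Ric_x$, and $\rho_-=\max(0,-\rho)$. Gallot \cite{Gal88} bounded $\lambda_1$ from below when the $L^p$-mean of $\rho_-$ is small for some $p>n/2$. Ramos Oliv\'e, Seto, Wei and Zhang \cite{ROSWZ18} recovered the Zhong--Yang constant in the limit where this mean tends to zero; see \cite{Set26} for the $p$-Laplacian.

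A weaker requirement is smallness of the Kato constant $\kappa_T(\rho_-)$, where
\[
\kappa_T(V):=\Big\Vert\int_0^TP_tV\drm t\Big\Vert_\infty,\qquad P_t=e^{t\Delta}.
\]
Using a Li--Yau inequality (see also \cite{Ros19}), Carron \cite{Car16} showed that $\kappa_{D^2}(\rho_-)\leq\frac1{16n}$ implies $\lambda_1\geq c(n)/D^2$. The main theorem of Rose and Wei \cite[Theorem~1.1]{RW20} provides, for each $\alpha<1$, some $\delta(n,D,\alpha)>0$ such that
\begin{equation}\label{RW}
\diam(M)\leq D,\quad\kappa_{D^2}(\rho_-)<\delta\qquad\Longrightarrow\qquad\lambda_1(M)\geq\alpha\frac{\pi^2}{D^2}.
\end{equation}
Later, Carron, Mondello and Tewodrose \cite{CMT23} found a bounded conformal change that turns $\kappa:=\kappa_T(\rho_-)<\frac1{n-2}$ into a Bakry--\'Emery condition. For $\kappa<\frac1{3(n-2)}$, their main theorem and \cite{FLL13} yield $\lambda_1\geq e^{-8\kappa}\pi^2/D^2-2\kappa/T$. This method has been extended to manifolds with boundary \cite{BT26} and to tamed spaces \cite{BRRT26}, always for Kato constants of order $1/n$.

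In this paper we remove the dimension from \eqref{RW} and find the optimal relation between $\alpha$ and $\delta$. Set
\[
a:=\frac{n-2}{n-1},\qquad b_n(\kappa):=\exp\Big(-\int_0^\kappa\frac{\drm s}{1-as}\Big)\quad\text{for }\kappa\geq0,\ a\kappa<1.
\]
Thus $b_2(\kappa)=e^{-\kappa}$, $b_n(\kappa)=(1-a\kappa)^{1/a}$ for $n\geq3$, and $1-\kappa\leq b_n(\kappa)\leq e^{-\kappa}$.

\begin{thm}\label{thm:main}
There is an absolute constant $C_0$ with the following property. Let $M^n$ be closed with $\diam(M)\leq D$ and $\kappa_T(\rho_-)\leq\kappa<1$. Assume that
\[
\text{\rm(a)}\quad T\geq D^2\ \text{ and }\ \kappa\leq\tfrac16,\qquad\text{or}\qquad\text{\rm(b)}\quad T\geq C_0(1-\kappa)^{-4}D^2.
\]
Then
\[
\lambda_1(M)\geq b_n(\kappa)^2\,\frac{\pi^2}{D^2}\geq(1-\kappa)^2\,\frac{\pi^2}{D^2}.
\]
\end{thm}

At the price of an explicit factor, any time and larger Kato constants are allowed.

\begin{thm}\label{thm:range}
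Let $T>0$, and let $M^n$ be closed with $\diam(M)\leq D$ and $\kappa_T(\rho_-)\leq\kappa<\frac{n-1}{n-2}$ (no restriction if $n=2$). Then
\[
\lambda_1(M)\geq b_n(\kappa)^2\,\frac{\pi^2}{D^2}\,\exp\Big(-\frac{\kappa D^2}{8T(1-a\kappa)\,b_n(\kappa)^2}\Big).
\]
\end{thm}

To discuss sharpness, let $\alpha_n(\kappa,\tau)$ be the infimum of $\lambda_1(M)D^2/\pi^2$ over all $D>0$ and all closed $M^n$ with $\diam(M)\leq D$ and $\kappa_{\tau D^2}(\rho_-)\leq\kappa$.

\begin{thm}\label{thm:sharp}
Let $\kappa,\tau>0$.
\begin{enumerate}[(i)]
\item If $\kappa<1$, then $\limsup_{n\to\infty}\alpha_n(\kappa,\tau)\leq(1-\kappa)^2$.
\item There is an absolute constant $c_0>0$ such that, if $\frac12<\kappa<1$ and $\tau<c_0(1-\kappa)^{-1}$, then $\limsup_{n\to\infty}\alpha_n(\kappa,\tau)\leq\frac14(1-\kappa)^2$.
\item For every $n\geq3$ we have $\alpha_n(\kappa,\tau)\leq e^{-2\kappa}$.
\item For every $n\geq3$ and $\kappa>\frac{n-1}{n-2}$ we have $\alpha_n(\kappa,\tau)=0$. The same holds for $\kappa=\frac{n-1}{n-2}$ if $\tau$ is small, depending on $n$.
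\end{enumerate}
\end{thm}

For the time $T=D^2$ used in \eqref{RW}, these theorems combine as follows.

\begin{cor}
For $0<\kappa\leq\frac16$,
\[
\inf_n\alpha_n(\kappa,1)=\lim_{n\to\infty}\alpha_n(\kappa,1)=(1-\kappa)^2,
\]
and $\alpha_n(\kappa,1)=1-2\kappa+O(\kappa^2)$ uniformly in $n\geq3$. For $\alpha\in[\frac{25}{36},1)$, the largest $\delta$ for which \eqref{RW} holds in all dimensions is $\delta=1-\sqrt\alpha$.
\end{cor}

\begin{remark}
One might hope for the factor $(1-\kappa)^2$ for all $\kappa<1$ at $T=D^2$. Theorem~\ref{thm:sharp}(ii) disproves this, and shows that the time in (b) must diverge as $\kappa\to1$. We do not claim that the number $\frac16$ or the exponent $4$ is optimal. In a fixed dimension we determine $\alpha_n$ only to first order, and only for $n\geq3$.
\end{remark}

\begin{remark}
The number $\frac{n-1}{n-2}$ is known as the critical coefficient for spectral Ricci bounds; see Antonelli and Xu \cite{AX24}. Chan \cite[Section~2]{Cha26} observed that a subcritical spectral bound, with a supersolution bounded above and below, becomes a $1$-Bakry--\'Emery bound after a conformal change, so that Fujitani's Poincar\'e inequality \cite{Fuj24} applies. With the gauge function of \cite{CMT23}, this already leads to some positive lower bound in the range of Theorem~\ref{thm:range}. What is added here for that range is the explicit constant, and the fact that the range is optimal for Kato constants.
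\end{remark}

The paper is organized as follows. Section~\ref{section:lower} contains the lower bounds. As in \cite{CMT23}, we build a conformal factor from a potential of $\rho_-$. We then apply the two-point maximum principle of \cite{AC13} to the conformal distance. The second variation of conformal length was used for spectral Ricci bounds by Shen and Ye \cite{SY97}; see also \cite{HW26}, and \cite{BG20} for couplings under Kato bounds. The same principle gives a version of Wang's dimension-free Harnack inequality \cite{Wan97}, which lets us remove the exponential factor of Theorem~\ref{thm:range}. Section~\ref{section:examples} contains the examples. The main one represents the time of a parabolic problem by a coordinate on a sphere of high dimension, an idea borrowed from Perelman \cite[Section~6]{Per02}. The example for (iii) is a variant of the drawstrings known from scalar curvature \cite{LNN23,KX25}.

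\section{Lower bounds for the first eigenvalue}\label{section:lower}
\subsection{Preliminaries}
We normalize the volume measure to have mass one. The heat kernel $p_t$ and the operator norms $\Vert\cdot\Vert_{p,q}$ from $L^p$ to $L^q$ refer to this measure, and $\osc f=\sup f-\inf f$. The eigenfunction expansion gives
\begin{equation}\label{decay}
\sup|p_t-1|\leq e^{-\lambda_1(t-s)}(\sup p_s-1),\qquad t\geq s>0.
\end{equation}
The function $\rho_-$ is Lipschitz. For a smooth $w>0$, let $d_w$ be the distance of $w^2g$. Thus $d_w(x,y)$ is the minimum of $\int_\gamma w\drm s$ over curves joining $x$ and $y$, where $s$ is arclength for $g$. All differential operators below are those of $g$.

\begin{lem}\label{lem:twopoint}
Let $w=e^\psi$ be smooth, $\sigma\in\{0,\frac1{n-1}\}$ and $F_1,F_2\in C^2(M)$. Let $x\neq y$, and let $\Phi$ be $C^2$ and non-decreasing near $z=d_w(x,y)$. Suppose that
\[
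(x',y')\mapsto F_1(x')-F_2(y')-\Phi(d_w(x',y'))
\]
has a local maximum at $(x,y)$. Then $|\nabla F_1(x)|=w(x)\Phi'(z)$ and $|\nabla F_2(y)|=w(y)\Phi'(z)$. Moreover, for any $d_w$-minimizing curve $\gamma$ from $y$ to $x$,
\begin{multline}\label{twopoint}
(w^{-2\sigma}\Delta F_1)(x)-(w^{-2\sigma}\Delta F_2)(y)\leq\big(w(x)^{1-\sigma}+w(y)^{1-\sigma}\big)^2\Phi''(z)\\
+\Phi'(z)\int_\gamma w^{1-2\sigma}\big(\Delta\psi+(1-\sigma)|\nabla\psi|^2-\rho\big)\drm s.
\end{multline}
\end{lem}

\begin{proof}
Parametrize $\gamma$ by $s\in[0,l]$, denote derivatives along $\gamma$ by primes, and put $e=\gamma'$. The geodesic equation of $w^2g$ reads $e'=v$, where $v:=\nabla\psi-\psi'e$. In particular, $\nabla^2w(e,e)=w''-w|v|^2$. For a vector field $X$ along $\gamma$, let $L_X(\epsilon)$ be the $w^2g$-length of $s\mapsto\exp^g_{\gamma(s)}(\epsilon X(s))$. Then $L_X'(0)=[w\langle X,e\rangle]_0^l$ and
\begin{multline*}
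L_X''(0)=\int_0^l\Big[\nabla^2w(X,X)+2\langle\nabla w,X\rangle\langle X',e\rangle\\
+w\big(|X'|^2-\langle X',e\rangle^2-\langle R(X,e)e,X\rangle\big)\Big]\drm s.
\end{multline*}
Let $E_1,\dots,E_{n-1}$ be an orthonormal frame of $e^\perp$ that is parallel for the normal connection, so that $E_i'=-\langle v,E_i\rangle e$. Put $\phi=w^{-\sigma}$ and $X_i=\phi E_i$. Then $L_{X_i}'(0)=0$ and
\[
\sum_{i<n}L_{X_i}''(0)=\int_0^l\Big[\phi^2\big(\Delta w-w''-w|v|^2-w\Ric(e,e)\big)+(n-1)w\phi'^2\Big]\drm s.
\]
Let $X_n=\zeta e$, where $\zeta$ is smooth with $\zeta(0)=-\phi(0)$ and $\zeta(l)=\phi(l)$. Then
\[
L_{X_n}'(0)=w(x)^{1-\sigma}+w(y)^{1-\sigma},\qquad L_{X_n}''(0)=\int_0^l(\zeta^2w')'\drm s=\int_0^l(\phi^2w')'\drm s.
\]
Since $\Delta w-w|v|^2=w(\Delta\psi+\psi'^2)$, adding up gives
\[
\sum_{i\leq n}L_{X_i}''(0)=\int_0^lw\phi^2\Big(\Delta\psi+\big(1-2\sigma+(n-1)\sigma^2\big)\psi'^2-\Ric(e,e)\Big)\drm s.
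\]
For both values of $\sigma$ the coefficient of $\psi'^2$ equals $1-\sigma$. So this sum is at most the integral in \eqref{twopoint}.

Length dominates distance and $\Phi$ is non-decreasing. Hence, for every $X$, the function
\[
\epsilon\mapsto F_1(\exp_x\epsilon X(l))-F_2(\exp_y\epsilon X(0))-\Phi(L_X(\epsilon))
\]
has a local maximum at $0$. Its first derivative gives the two gradients. Summing its second derivatives over $X_1,\dots,X_n$ gives \eqref{twopoint}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:range}}
Both theorems follow from the next estimate, with different choices of $U$.

\begin{prop}\label{prop:potential}
Let $\diam(M)\leq D$. Suppose that $U\in C^2(M)$ satisfies $\Delta U\leq E-\rho_-$ and $\osc U\leq\omega$, where $E,\omega\geq0$ are constants and $a\omega<1$. Then, with $b=b_n(\omega)$,
\[
\lambda_1(M)\geq b^2\,\frac{\pi^2}{D^2}\exp\Big(-\frac{ED^2}{8(1-a\omega)b^2}\Big).
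\]
\end{prop}

\begin{proof}
The bound is continuous in $D,E,\omega$, so we may assume that $U$ is smooth and $\diam(M)<D$. Let $\sigma=\frac1{n-1}=1-a$ and
\[
w=e^\psi:=b_n(\max U-U)\in[b,1],\qquad u:=1-a(\max U-U)\in[1-a\omega,1].
\]
Then $d_w<D$ and $\nabla\psi=\nabla U/u$, whence
\[
\Delta\psi+a|\nabla\psi|^2-\rho=\frac{\Delta U}u-\rho\leq\frac{E-\rho_-}u+\rho_-\leq\frac E{1-a\omega}.
\]
Thus the integral in \eqref{twopoint} is at most $Kz$ and the coefficient of $\Phi''$ is at least $A$, where
\[
K:=\frac{Eb^{-2\sigma}}{1-a\omega},\qquad A:=4b^{2-2\sigma}.
\]
Let $\nu$ be the lowest eigenvalue, with eigenfunction $\Phi>0$ on $(0,D]$, of
\[
A\Phi''+Kz\Phi'=-\nu\Phi,\qquad\Phi(0)=\Phi'(D)=0.
\]
This problem is symmetric for the weight $e^{Kz^2/(2A)}$, and its Rayleigh quotient shows that
\[
\nu\geq\frac{A\pi^2}{4D^2}\,e^{-KD^2/(2A)}.
\]
The function $e^{Kz^2/(2A)}\Phi'$ is strictly decreasing, so $\Phi'>0$ on $[0,D)$. The equation then gives $\Phi''\leq0$.

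Let $\hat\lambda$ be the first non-zero eigenvalue of $-w^{-2\sigma}\Delta$, with eigenfunction $f$. Put
\[
C_*=\sup_{x\neq y}\frac{f(x)-f(y)}{\Phi(d_w(x,y))}\in(0,\infty).
\]
For $0<C<C_*$, the maximum of $f(x)-f(y)-C\Phi(d_w(x,y))$ is positive, so it is attained at a point with $x\neq y$. There Lemma~\ref{lem:twopoint} gives
\[
C\nu\Phi(z)\leq\hat\lambda\,(f(x)-f(y))\leq\hat\lambda C_*\Phi(z).
\]
Letting $C\to C_*$ we obtain $\hat\lambda\geq\nu$. Finally, since $w\geq b$,
\[
\hat\lambda=\inf_{F\neq\mathrm{const}}\frac{\int|\nabla F|^2}{\min_{c\in\RR}\int(F-c)^2w^{2\sigma}}\leq b^{-2\sigma}\lambda_1(M).
\]
Hence $\lambda_1\geq b^{2\sigma}\nu$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $U=\int_0^T(1-t/T)P_t\rho_-\drm t$. Then $0\leq U\leq\kappa$ and
\[
\Delta U=\frac1T\int_0^TP_t\rho_-\drm t-\rho_-\leq\frac\kappa T-\rho_-.
\]
As $\Delta U$ is Lipschitz, $U\in C^2(M)$. Apply Proposition~\ref{prop:potential} with $E=\kappa/T$ and $\omega=\kappa$.
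\end{proof}

For Theorem~\ref{thm:main} we take $E$ to be the mean of $\rho_-$. We will see that $\osc U$ then falls below $\kappa$ by a multiple of $E$, and that this gain outweighs the exponential factor. The argument needs heat kernel bounds that do not depend on $n$.

For the rest of this section, $\diam(M)\leq D$, $\kappa_T(\rho_-)\leq\kappa<1$, and
\[
\beta:=1-\kappa,\qquad\mu:=\beta^2\pi^2/D^2.
\]
Let $\Psi(z,t)$ be the probability that the diffusion with generator $4\beta^2\partial_z^2$, started at $z$, has left $(0,2D)$ by time $t$. For $z\in[0,D]$ and $t>0$,
\[
0<\Psi\leq1,\qquad\Psi_z\leq0,\qquad\Psi_t=4\beta^2\Psi_{zz}\geq0,
\]
and $\Psi\to0$ as $t\to0$, locally uniformly on $(0,D]$. Moreover, $\Psi(D,t)=H(\mu t)$, where
\[
H(s)=1-\frac4\pi\sum_{j\geq0}\frac{(-1)^j}{2j+1}e^{-(2j+1)^2s}.
\]
The series is alternating with decreasing terms. The probability of having hit $0$ gives $H(s)\geq\erfc(\pi/(4\sqrt s))$. Therefore, with an absolute constant $C$,
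\begin{equation}\label{H}
H(s)\geq1-\frac4\pi e^{-s}\geq1-e^{1/4-s},\qquad\log\frac1{H(s)}\leq C\Big(1+\frac1s\Big).
\end{equation}

\begin{prop}\label{prop:harnack}
Let $t\in(0,T]$, $q>\beta^{-2}$ and $c=\frac{(1+\beta)^2}{q\beta^2-1}$. For all bounded measurable $f\geq0$ and all $x,y\in M$,
\begin{align}
\osc P_tf&\leq(1-H(\mu t))\osc f,\label{osc}\\
P_tf(x)&\leq H(\mu t)^{-c}\,\big(P_t(f^q)(y)\big)^{1/q}.\label{harnack}
\end{align}
\end{prop}

\begin{proof}
By approximation and continuity in $D$ and $\kappa$, we may assume that $f$ is smooth and positive, that $\diam(M)<D$, and that $\kappa_T(V)\leq\kappa$ for some smooth $V\geq\rho_-$. For $t\in[0,T]$ put
\[
w(t):=\beta+\int_0^tP_sV\drm s\in[\beta,1].
\]
Then $d_{w(t)}<D$, and with $\psi=\log w$,
\begin{equation}\label{super}
w(\Delta\psi+|\nabla\psi|^2-\rho)=\Delta w-\rho w\leq\Delta w+V=\partial_tw.
\end{equation}
For \eqref{osc}, normalize $\osc f=1$ and take $F_1=F_2=P_tf$ and $\Phi=1-\Psi$. For \eqref{harnack}, take $F_1=\log P_tf$, $F_2=\frac1q\log P_t(f^q)$ and $\Phi=-c\log\Psi$. In both cases $\Phi\geq0$ and $\Phi_z\geq0$. It suffices to show that, for every $\epsilon>0$,
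\[
G(x,y,t):=F_1(x,t)-F_2(y,t)-\Phi(d_{w(t)}(x,y),t)-\epsilon t\leq0.
\]
As $t\to0$, the functions $F_1,F_2$ converge uniformly to the same continuous function, while $\Psi\to0$ away from $z=0$. Hence $\limsup_{t\to0}\max_{x,y}G\leq0$. By Jensen's inequality, $G<0$ when $x=y$. So if $G$ is positive somewhere, it has a maximum with $x\neq y$ and $t\in(0,T]$.

Fix a minimizing curve $\gamma$ at that time. At nearby earlier times, replacing the distance by $\int_\gamma w\drm s$ can only decrease $G$. Differentiating in $t$, we get
\[
\epsilon\leq\partial_tF_1(x)-\partial_tF_2(y)-\Phi_t-\Phi_z\int_\gamma\partial_tw\drm s.
\]
Put $S=(w(x)+w(y))^2\geq4\beta^2$. Lemma~\ref{lem:twopoint} with $\sigma=0$ and \eqref{super} give
\[
\epsilon\leq(\partial_t-\Delta)F_1(x)-(\partial_t-\Delta)F_2(y)+S\Phi_{zz}-\Phi_t.
\]
In the first case the right-hand side equals $-(S-4\beta^2)\Psi_{zz}\leq0$, a contradiction. In the second case $(\partial_t-\Delta)F_1=|\nabla F_1|^2$ and $(\partial_t-\Delta)F_2=q|\nabla F_2|^2$, so it equals
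\[
\Big(w(x)^2-qw(y)^2+\frac Sc\Big)\Phi_z^2-c\,(S-4\beta^2)\frac{\Psi_{zz}}\Psi.
\]
Since $w(x)\leq w(y)/\beta$, the first bracket is at most $w(y)^2\beta^{-2}\big(1-q\beta^2+(1+\beta)^2/c\big)=0$. This is again a contradiction.
\end{proof}

We record three consequences for $t\in(0,T]$. Integrating the $q$-th power of \eqref{harnack} in $y$ gives
\begin{equation}\label{qinfty}
\Vert P_t\Vert_{q,\infty}\leq H(\mu t)^{-c}.
\end{equation}
By \eqref{osc} for indicator functions, $\int\min(p_{t/2}(x,\cdot),p_{t/2}(y,\cdot))\geq H(\mu t/2)$. The semigroup property and the Cauchy--Schwarz inequality then give
\begin{equation}\label{lower}
p_t(x,y)\geq H(\mu t/2)^2.
\end{equation}
Finally, \eqref{osc} for a first eigenfunction plus a constant, together with \eqref{H}, shows that $\lambda_1\geq\mu-\frac1{4T}$. Hence
\begin{equation}\label{rough}
\lambda_1\geq0.96\,\mu\qquad\text{if }\mu T\geq6.8.
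\end{equation}

\begin{lem}\label{lem:upper}
If $C_0$ is large enough, each of the conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:main} implies $\mu T\geq6.8$ and $\sup p_T\leq2.1$.
\end{lem}

\begin{proof}
Assume (a). Then $\beta\geq\frac56$ and $\mu T\geq25\pi^2/36>6.85$, so
\[
H(\mu T/2)\geq1-\frac4\pi e^{-3.425}>\frac{23}{24}.
\]
For $q=2$ the exponent $c$ decreases in $\beta$, so $c\leq\frac{121}{14}$. By \eqref{qinfty},
\[
\sup p_T=\Vert P_{T/2}\Vert_{2,\infty}^2\leq(24/23)^{121/7}<2.1.
\]

Assume (b), and take $q=2\beta^{-2}$. Then $c\leq4$ and $\mu T\geq C_0\pi^2q/2$. For large $C_0$ we thus have $\mu T\geq6.8$ and $s:=q/\mu\leq T$. Let $\ell(t)=\log\sup p_t\geq0$ and $t'=(1-\frac1{2q})t$. By interpolation,
\[
\Vert P_t\Vert_{1,\infty}\leq\Vert P_{t/(2q)}\Vert_{q,\infty}\Vert P_{t'}\Vert_{1,q}\leq\Vert P_{t/(2q)}\Vert_{q,\infty}\Vert P_{t'}\Vert_{1,\infty}^{1-1/q}.
\]
By \eqref{qinfty} and \eqref{H}, there is an absolute constant $C_1$ with
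\[
\ell(t)\leq C_1\frac st+\Big(1-\frac1q\Big)\ell(t'),\qquad0<t\leq s.
\]
The number $B=\sup_{0<t\leq s}t\ell(t)$ is finite because $M$ is closed. Since $1-\frac1q\leq(1-\frac1{2q})^2$, we get $B\leq C_1s+(1-\frac1{2q})B$, and so $\ell(s)\leq2C_1q$. Now \eqref{decay} and \eqref{rough} give
\[
\sup p_T-1\leq\exp\big(2C_1q-0.96(\mu T-q)\big),
\]
which is at most $1$ if $C_0$ is a sufficiently large absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $E=\int_M\rho_-$ and $U=\int_0^\infty(P_t\rho_--E)\drm t$. Then $\Delta U=E-\rho_-$ and $U\in C^2(M)$. Splitting the integral at $T$, we find for all $x,y\in M$ that
\[
U(x)-U(y)\leq\kappa-E\int_0^T\inf p_t\drm t+2E\int_T^\infty\sup|p_t-1|\drm t.
\]
Put $t_*=\frac1{2\mu}$. By \eqref{lower}, \eqref{H} and Lemma~\ref{lem:upper},
\[
\int_0^T\inf p_t\drm t\geq\int_{t_*}^T\big(1-e^{-\mu(t-t_*)/2}\big)^2\drm t\geq T-t_*-\frac3\mu\geq\frac{3.3}\mu.
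\]
By \eqref{decay}, \eqref{rough} and Lemma~\ref{lem:upper},
\[
2\int_T^\infty\sup|p_t-1|\drm t\leq\frac{2.2}{\lambda_1}\leq\frac{2.3}\mu.
\]
Hence $\osc U\leq\omega:=\kappa-E/\mu$, and in particular $\omega\geq0$. Since $b_n(\omega)\geq\beta$ and $\pi^2<16$,
\[
2\log\frac{b_n(\omega)}{b_n(\kappa)}=2\int_\omega^\kappa\frac{\drm s}{1-as}\geq\frac{2ED^2}{\pi^2\beta^2(1-a\omega)}\geq\frac{ED^2}{8(1-a\omega)b_n(\omega)^2}.
\]
Proposition~\ref{prop:potential} now gives $\lambda_1\geq b_n(\kappa)^2\pi^2/D^2$.
\end{proof}

\section{Examples with small first eigenvalue}\label{section:examples}
All Kato constants in this section are estimated by means of
\begin{equation}\label{trick}
\int_0^TP_t(-\Delta U)\drm t=U-P_TU\leq\osc U.
\end{equation}
The examples for (i)--(iii) look like a long circle on almost all of their volume. On the remaining part they contain a shorter circle, which determines the diameter.

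\subsection{Shrinking a circle with bounded potential}
We shrink a circle at a rate $V\geq0$ whose heat potential $U$ must stay below $k$. A spatially constant rate shortens it by the factor $e^{-k}$. One does better by shrinking mainly where $U$ is close to $k$.

\begin{lem}\label{lem:circle}
Let $k\in(0,1)$ and $\epsilon>0$. There are $L_0,t_1>0$ and smooth functions $h>0$, $V\geq0$ and $0\leq U\leq k$ of $(\xi,t)\in(\RR/L_0\ZZ)\times(-\infty,t_1]$ such that $h=1$ and $V=U=0$ for $t\leq0$, and
\[
\partial_th=-Vh,\qquad\partial_tU=(h^{-1}\partial_\xi)^2U+V,\qquad\int_0^{L_0}h(\xi,t_1)\drm\xi\leq(1-k+\epsilon)L_0.
\]
\end{lem}

\begin{proof}
Let $\beta=1-k$. Fix an even $\chi\in C_c^\infty((-1,1))$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. Fix a smooth $\eta\colon\RR\to[0,1]$ with $\eta(t)=0$ for $t\leq\frac12$ and $\eta(t)=1$ for $t\geq1$. For a large $l$, to be chosen below, consider on $\RR/l\ZZ$ the system
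\[
w_t=w^2w_{xx}+Vw,\qquad Z_t=w^2Z_{xx}-V,\qquad V:=\eta(t)\chi(x)Z,
\]
with $(w,Z)=(\beta,k)$ for $t\leq0$. As long as the solution exists, the maximum principle gives $0\leq Z\leq k$ and $w\geq\beta$. The function $Y=w+Z-1$ vanishes initially and satisfies $Y_t\leq w^2Y_{xx}+VY$, so $w\leq1$. Each equation is therefore uniformly parabolic with a bounded source. The Krylov--Safonov and Schauder estimates show that the solution exists and is smooth for all time. Integration by parts gives
\begin{equation}\label{balance}
\frac{\mathrm d}{\mathrm dt}\int\frac{\drm x}w=-\int\frac Vw\drm x,\qquad\frac{\mathrm d}{\mathrm dt}\int\frac{1-Z}w\drm x=\int\frac{VZ}w\drm x.
\end{equation}
The two differentiated integrals start at $l/\beta$ and $l$, respectively. In particular, $\int_0^\infty\!\int V/w\leq l/\beta$.

For $t\geq1$ we have $Z_t=w^2Z_{xx}-\chi Z$, and we use two barriers for this linear equation. First, let $\phi$ solve $\phi''=\chi\phi$ on $\RR$ with $\phi(0)=1$ and $\phi'(0)=0$. It is even, tends to infinity, and is at most $\cosh1<2$ on $[-1,1]$. Given $\delta>0$, choose $R\geq1$ with $\delta\phi(R)\geq1$, and let $l>2R+2$. Since $\beta\leq w\leq1$, the function
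\[
\delta\phi(x)+2e^{-\beta^2(t-1)/R^2}\cos(x/R)
\]
is a supersolution on $[-R,R]\times[1,\infty)$, and it is at least $1$ on the parabolic boundary. So there is a $t_0$, independent of $l$, with $Z\leq2\delta$ on $[-1,1]\times[t_0,\infty)$. Thus
\[
\int_0^\infty\!\!\int\frac{VZ}w\drm x\drm t\leq\frac{2t_0}\beta+\frac{2\delta l}\beta\leq\epsilon l,
\]
if we first take $\delta$ small and then $l$ large.

Second, choose a smooth $\zeta$ on $\RR/l\ZZ$ with $\zeta''=-1$ outside $\{\chi=1\}$. After adding a large constant, $\zeta\geq1$ and $w^2\zeta''-\chi\zeta\leq-\beta^2$. Hence $Z\leq\zeta\exp(-\beta^2(t-1)/\max\zeta)$ for $t\geq1$, and $Z\to0$ uniformly. By \eqref{balance}, $\lim_{t\to\infty}\int\drm x/w\leq(1+\epsilon)l$. With $L_0:=l/\beta$ we can therefore find $t_1$ such that $\int\drm x/w\leq(\beta+\epsilon)L_0$ at time $t_1$.

It remains to change coordinates. Let $X(\xi,t)$ solve $X_t=(ww_x)(X,t)$ with $X(\xi,0)=\beta\xi$, and evaluate $w,Z,V$ at $x=X(\xi,t)$. Put $h=X_\xi/w$ and $U=k-Z$. Then $h\drm\xi=\drm x/w$, and
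\begin{align*}
\partial_t\log h&=(ww_x)_x-\frac{w_t+ww_x^2}w=-V,\\
\partial_tU&=-Z_t-ww_xZ_x=(w\partial_x)^2U+V.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Consider a metric $g=h^2\mathrm d\xi^2+g_N$ on $(\RR/L\ZZ)\times N$, where $h>0$ may depend on both variables. The slices $\{\xi\}\times N$ are totally geodesic, the Ricci tensor has no mixed terms, and
\begin{equation}\label{ricci}
\Ric(h^{-1}\partial_\xi,h^{-1}\partial_\xi)=-\frac{\Delta_Nh}h,\qquad\Ric|_{TN}=\Ric_N-\frac{\nabla_N^2h}h.
\end{equation}
The Laplacian is $\Delta=(h^{-1}\partial_\xi)^2+\Delta_N+\langle\nabla_N\log h,\nabla_N\,\cdot\,\rangle$.

\begin{proof}[Proof of (i)]
Fix $k\in(0,\kappa)$, $\epsilon>0$ and the functions of Lemma~\ref{lem:circle}. Constants may depend on these data and on $\tau$, but not on $m=n-1$. Let $N$ be the round $m$-sphere of radius $\sqrt m$, and let $y\colon N\to[-1,1]$ be a linear coordinate divided by $\sqrt m$. Then
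\[
\Ric_N=\frac{m-1}m\,g_N,\qquad\nabla_N^2y=-\frac ym\,g_N,\qquad\Delta_Ny=-y,\qquad|\nabla_Ny|^2\leq\frac1m.
\]
Substitute $t=t_1+\log y$ in $h,V,U$. These functions are constant for $0<y\leq y_0:=e^{-t_1}$, so they extend smoothly to $y\leq0$. Let $L$ be a multiple of $L_0$ with $L/m^{3/4}\to1$, and equip $M=(\RR/L\ZZ)\times N$ with $g=h^2\mathrm d\xi^2+g_N$.

For $F\in\{h,U\}$, the derivatives of $F$ vanish on $\{y\leq y_0\}$. Hence $|\nabla_NF|^2$ and the operator norm of $\nabla_N^2F$ are $O(y^2/m)$, and
\[
\Delta_NF=-yF_y+F_{yy}|\nabla_Ny|^2=-\partial_tF+O(y^2/m).
\]
By \eqref{ricci}, for large $m$ the Ricci tensor is positive on $TN$, and its remaining eigenvalue is $-V+O(y^2/m)$. Moreover,
\[
\Delta U=-V+O(y^2/m),\qquad\Delta(y^2)=-2y^2+O(1/m).
\]
Thus $\rho_-\leq-\Delta U+Cy^2/m$ and $y^2\leq-\frac12\Delta(y^2)+C/m$. Using \eqref{trick} twice, we get
\begin{equation}\label{katoexample}
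\kappa_T(\rho_-)\leq k+\frac Cm\Big(1+\frac Tm\Big).
\end{equation}
Every point lies within distance $\pi\sqrt m$ of the circle $\{y=1\}$, whose length is at most $(1-k+\epsilon)L$. So for large $m$,
\[
\diam(M)<D:=(1-k+2\epsilon)L/2.
\]
For $T=\tau D^2=O(m^{3/2})$, the right-hand side of \eqref{katoexample} tends to $k<\kappa$.

The mean of $y^2$ over $N$ is $\frac1{m+1}$, so the proportion of $N$ occupied by $\{y>y_0\}$ tends to zero. Outside this set $h=1$, and $h^{\pm1}$ is bounded independently of $m$. Testing with $\cos(2\pi\xi/L)$ minus its mean therefore gives $\lambda_1\leq(1+o(1))4\pi^2/L^2$. Hence $\limsup_n\alpha_n(\kappa,\tau)\leq(1-k+2\epsilon)^2$. Now let $\epsilon\to0$ and $k\to\kappa$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix a smooth $f>0$ on $\RR/\ZZ$ such that the circle with weight $f^2$ has first non-zero eigenvalue at most $\pi^2/4$. For this it suffices to take $f=1$ on two arcs and very small on two arcs separating them. Let $1/c_0=2\max|f''|/f$.

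Take $M$ and $D$ as in (i), with $k=2\kappa-1$. Put $F=f(\xi/L)$, and equip $\hat M=M\times S^2$ with $g+r^2F^2g_{S^2}$. For small $r$, depending on $m$, we have $\diam(\hat M)\leq D$, and the Ricci tensor is positive along $S^2$. Along $M$ it equals $\Ric-2\nabla^2F/F$, and there are no mixed terms. We have
\[
\nabla^2F=L^{-2}f''\mathrm d\xi^2+L^{-1}f'\nabla^2\xi,
\]
where $\nabla^2\xi$ is bounded and vanishes on $\{y\leq y_0\}$. On functions on $M$, the new Laplacian is $\hat\Delta=\Delta+2\langle\nabla\log F,\nabla\,\cdot\,\rangle$. So $\hat\Delta U=\Delta U+O(y^2/L)$ and $\hat\Delta(y^2)=\Delta(y^2)$. Consequently
\[
\hat\rho_-\leq-\hat\Delta U+\frac1{c_0L^2}+\frac{Cy^2}L,\qquad\kappa_T(\hat\rho_-)\leq k+\frac T{c_0L^2}+\frac CL\Big(1+\frac Tm\Big).
\]
Let $T=\tau D^2$. As $m\to\infty$ and then $\epsilon\to0$, the last bound tends to $2\kappa-1+\tau(1-\kappa)^2/c_0<\kappa$. The first eigenfunction of the weighted circle, used as in (i), gives $\lambda_1(\hat M)\leq(1+o(1))\pi^2/(4L^2)$. Hence
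\[
\limsup_n\alpha_n(\kappa,\tau)\leq\frac{(1-k)^2}{16}=\frac{(1-\kappa)^2}4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (iii)]
Let first $n=3$. Fix $k\in(0,\kappa)$ and put $h_0=e^{-k}$. For large $S$ let $\eta=(1-h_0)/(2S)$, $A(s)=\tanh(s+S)$ and $B(s)=\tanh s$. Define
\[
h=h_0+\eta\int_{-\infty}^s(A-B),\qquad J=h_0-\frac{h_0}4(1+A)-\Big(\frac12+\frac{h_0}4\Big)(1+B),
\]
and let $f$ solve $f'/f=J/h$ with $f(0)=1$. The function $h$ increases from $h_0$ to $1$, and $J$ decreases from $h_0$ to $-1$. Near $s=\pm\infty$, both $h$ and $J/h$ are smooth functions of $e^{-2|s|}$, and $J/h\to\mp1$. Hence $g_N=f^2(\mathrm ds^2+\mathrm d\vartheta^2)$, $\vartheta\in\RR/2\pi\ZZ$, and $h$ extend smoothly to $N=S^2$.

Below, constants depend only on $k$. We have $|J/h+1|\leq Ce^{-2s}$ for $s\geq0$, $-1/h_0\leq J/h\leq1$ everywhere, and $J/h\geq h_0/4$ for $s\leq-C$. Therefore
\begin{equation}\label{fbounds}
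C^{-1}e^{-|s|}\leq f\leq Ce^{-|s|/C},
\end{equation}
and $\diam(N)\leq C$. By \eqref{ricci}, the Ricci eigenvalues of $g=h^2\mathrm d\xi^2+g_N$ on $M=(\RR/L\ZZ)\times N$, multiplied by $f^2h$, are
\[
-h'',\qquad-J',\qquad-J'-h''+2Jh'/h.
\]
Here $-J'\geq\frac{h_0}4(A'+B')>0$ and $h''=\eta(A'-B')$. Where $J<0$ we have $1+B\geq h_0/2$, and so $h'\leq\eta(1-B)\leq2\eta B'/h_0$. Thus the third eigenvalue is also positive for large $S$. Since $\Delta\log h=h''/(f^2h)$, and $B'\leq Cf^2$ by \eqref{fbounds},
\[
\rho_-\leq\frac{h''+\eta B'}{f^2h}\leq\Delta\log h+C\eta.
\]
By \eqref{trick}, $\kappa_T(\rho_-)\leq k+C\eta T$.

The circle over the pole $s=-\infty$ has length $e^{-k}L$, so $\diam(M)\leq D:=e^{-k}L/2+C$. The test function $\cos(2\pi\xi/L)$ gives
\[
\lambda_1\leq\frac{4\pi^2}{L^2}\cdot\frac{\int h^{-1}f^2\drm s}{\int hf^2\drm s}.
\]
Let $S\to\infty$ with $L$ fixed. Then $\eta\to0$ and $h\to1$ pointwise, so the last quotient tends to $1$ by \eqref{fbounds}. Hence $\alpha_3(\kappa,\tau)\leq(e^{-k}+2C/L)^2$. Now let $L\to\infty$ and $k\to\kappa$. For $n>3$, take the product with a flat torus of diameter $1$, which only changes the constant in $D$.
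\end{proof}

\begin{proof}[Proof of (iv)]
For $0<\eta<\delta<\frac14$, consider on $S^n$ a dumbbell metric $\mathrm dr^2+f(r)^2g_{S^{n-1}}$, with $f$ chosen as follows. It is smooth and even, $f(0)=\delta$, it is convex on $[-\eta,\eta]$, and $f'=1$ from $r=\eta$ until $f$ reaches the value $2$. From there, each side is closed up by a fixed smooth cap on which $f''\leq0$ and $|f'|\leq1$. The diameter is bounded by an absolute constant $D$. The test function $\operatorname{sgn}(r)\min(|r|/\delta,1)$ shows that $\lambda_1\leq C_n\delta^{n-2}$.

The Ricci eigenvalues are $-(n-1)f''/f$ and $-f''/f+(n-2)(1-f'^2)/f^2$. So $\rho_-=(n-1)f''/f$ on $\{|r|\leq\eta\}$, where $f\leq\delta+\eta$, and $\rho_-=0$ elsewhere. Between the caps,
\[
\Delta f^{2-n}=-(n-2)f''f^{1-n}=-a\rho_-f^{2-n}.
\]
Fix a smooth non-increasing $\Gamma$ on $(0,2]$ with $\Gamma(s)=s^{2-n}$ for $s\leq1$ and $\Gamma=2^{2-n}$ near $2$. Let $U=\Gamma(f)$ between the caps and $U=2^{2-n}$ on them. Then $a(\delta+\eta)^{2-n}\rho_-\leq-\Delta U+C_n$ and $\osc U=\delta^{2-n}-2^{2-n}$. By \eqref{trick},
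\[
\limsup_{\eta\to0}\kappa_T(\rho_-)\leq\frac{n-1}{n-2}\Big(1+\delta^{n-2}\big(C_nT-2^{2-n}\big)\Big).
\]
Let $T=\tau D^2$. If $\kappa>\frac{n-1}{n-2}$, the right-hand side is less than $\kappa$ for all small $\delta$. The same is true for $\kappa=\frac{n-1}{n-2}$ when $C_n\tau D^2<2^{2-n}$. Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
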